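\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{Exact rates and fluctuations of the degree sequence in preferential attachment with random initial degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider a preferential attachment graph whose vertices arrive with i.i.d.\ numbers $W_1,W_2,\ldots$ of edges. Deijfen, van den Esker, van der Hofstad and Hooghiemstra showed that, under a moment of order $1+\eps$, the degree sequence at time $t$ is within $t^{-\gamma}$ of its limit for some $\gamma>0$. We find the exact order of the error, in the maximum norm and in total variation, for every initial degree law for which this convergence takes place. This identifies all admissible $\gamma$. We prove Gaussian and stable limit theorems in $\ell^1$, and show that a limit law exists only if the initial degrees belong to a domain of attraction. Finally, we give necessary and sufficient conditions for almost sure rates, including a law of the iterated logarithm with its exact constant.
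\end{abstract}

\section{Introduction}

In a growing network, a vertex can owe its degree to the edges that it brought on arrival or to the edges that it attracted afterwards. The PARID-model (preferential attachment with random initial degrees) of \cite{DEHH} contains both mechanisms. The main theorem of \cite{DEHH} states that, if the initial degrees have a finite moment of order $1+\eps$, then the proportion $p_k(t)$ of vertices of degree $k$ at time $t$ satisfies
\begin{equation}\label{old}
\lim_{t\to\infty}\PP\Big(\max_k|p_k(t)-p_k|\ge t^{-\gamma}\Big)=0
\end{equation}
for an explicit distribution $(p_k)$ and some $\gamma\in(0,\frac12)$. For constant initial degrees, $t^{-\gamma}$ can be replaced there by $C\sqrt{\log t/t}$.

The purpose of this paper is to determine the error $p_k(t)-p_k$. Its order turns out to be a simple function of the sum of the initial degrees and the sum of their squares. No moment assumption is needed, and the order is the same for the smallest degree alone as for the total variation distance. We then identify the limit laws and the almost sure behavior of the error.

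\subsection{Definition of the model}

Let $W,W_1,W_2,\ldots$ be i.i.d.\ positive integers. Write
\[
r_k=\PP(W=k),\qquad m=\min\{k:r_k>0\},\qquad \mu=\E W\le\infty,\qquad L_t=W_1+\dots+W_t,
\]
and fix $\delta>-m$. The graph $G(1)$ has two vertices $v_0,v_1$ and $W_1$ edges between them. At time $t\ge2$ the vertex $v_t$ arrives with $W_t$ edges. These choose their endpoints independently, and each selects $v_i$, $i<t$, with probability
\[
\frac{d_i(t-1)+\delta}{2L_{t-1}+t\delta},
\]
where $d_i(s)$ denotes the degree of $v_i$ in $G(s)$. Let $N_k(t)$ count the vertices of degree $k$ in $G(t)$, and put $p_k(t)=N_k(t)/(t+1)$. Sequences such as $N(t)$, $p(t)$ and $r$ are row vectors indexed by $k\ge m$, and $\ee_k$ is the $k$th unit vector. We set $\theta=2+\delta/\mu$, so that $\theta=2$ if $\mu=\infty$.

\subsection{Heuristics and main results}

Let $P_x=e^{xA}$ be the semigroup of the birth process that jumps from $k$ to $k+1$ at rate $k+\delta$:
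\begin{equation}\label{yule}
P_x(j,k)=\binom{k+\delta-1}{k-j}e^{-(j+\delta)x}(1-e^{-x})^{k-j},\qquad k\ge j.
\end{equation}
The degree of a vertex resembles this process, run on a clock that advances by about $W_s/(2L_{s-1}+s\delta)$ in step $s$. Suppose that $L_s\approx\nu s$, and put $\vt=2+\delta/\nu$. For a vertex born at time $ut$, the clock then shows about $\sigma_\vt(u)=\vt^{-1}\log(1/u)$ at time $t$. This suggests the degree distribution
\begin{equation}\label{pdef}
p^\vt=rR^\vt,\qquad R^\vt=\int_0^1P_{\sigma_\vt(u)}\,du=\int_0^\infty\vt e^{-\vt x}P_x\,dx .
\end{equation}
It satisfies $p^\vt A=\vt(p^\vt-r)$, which for $\vt=\theta$ is the recursion defining $(p_k)$ in \cite{DEHH}. We omit the index $\vt$ when $\vt=\theta$.

An extra edge brought at time $ut$ advances the clock of the older vertices, and slows down all clocks from then on. We shall see that its net effect on $N(t)$ is $g^\vt(u)/\nu$, where
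\begin{equation}\label{gdef}
g^\vt(u)=\frac2\vt\,p^\vt+\Big[\Big(1-\frac2\vt\Big)p^\vt-r\Big]P_{\sigma_\vt(u)} .
\end{equation}
One therefore expects two sources of error: the relative fluctuations of the edge count, and the difference between $\theta$ and its empirical value. Define
\[
Q_t=\frac{(W_1^2+\dots+W_t^2)^{1/2}}{L_t},\qquad \hat\theta_t=2+\frac{\delta t}{L_t},\qquad \rho_t=Q_t+|\hat\theta_t-\theta| .
\]
The relevant condition on the initial degrees is
\begin{equation}\label{H}
x\mapsto\E[W\wedge x]\quad\text{is slowly varying at infinity.}\tag{H}
\end{equation}
It holds whenever $\mu<\infty$, and also when $r_k\sim ck^{-2}$. It implies $\E W^a<\infty$ for all $a<1$. By \cite{OB} and \cite[Theorems 8.8.1 and 8.15.1]{BGT}, it is equivalent to $\max_{s\le t}W_s/L_t\to0$ in probability, and also to the existence of constants $b_t$ with $L_t/b_t\to1$ in probability. Since $Q_t^2\le\max_{s\le t}W_s/L_t\le Q_t$, it is equivalent to $Q_t\to0$ in probability as well.

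Write $X_t\asymp Y_t$ if for each $\eta>0$ there is a $C$ such that $\PP(Y_t/C\le X_t\le CY_t)\ge1-\eta$ for all large $t$. Our main result is the following.

\begin{theorem}\label{main}
If \eqref{H} holds, then $\rho_t\to0$ in probability and
\[
|p_m(t)-p_m|\ \asymp\ \max_k|p_k(t)-p_k|\ \asymp\ \sum_k|p_k(t)-p_k|\ \asymp\ \rho_t .
\]
If \eqref{H} fails, then $p_m(t)$ does not converge to $p_m$ in probability.
\end{theorem}

Thus the theorem covers every law for which there is a rate to speak of. If $\E W^2<\infty$, then $\rho_t\asymp t^{-1/2}$, so the logarithm in the bound for constant initial degrees can be removed. If $r_k\sim ck^{-\tau_{\rm W}}$, then the error has order
\[
\sqrt{\frac{\log t}{t}}\quad(\tau_{\rm W}=3),\qquad t^{-(\tau_{\rm W}-2)/(\tau_{\rm W}-1)}\quad(2<\tau_{\rm W}<3),\qquad\frac1{\log t}\quad(\tau_{\rm W}=2).
\]
The order can depend on $\delta$. For $r_k\sim c(k\log k)^{-2}$ it is $(\log t)^{-2}$ when $\delta=0$, and $(\log t)^{-1}$ otherwise.

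\begin{cor}\label{gamma}
For any law of $W$ and any $\gamma>0$, statement \eqref{old} holds if and only if $\gamma<\frac12$ and $\PP(W>x)=o(x^{-1/(1-\gamma)})$. The same is true with $\max_k$ replaced by $\sum_k$.
\end{cor}

In particular, a moment of order $1+\eps<2$ gives $\gamma=\eps/(1+\eps)$, and no larger exponent works for all such laws.

We turn to limit laws. Suppose first that $\E W^2<\infty$. By \eqref{pdef}, $p_k^*=(k+\delta)p_k/(\theta\mu)$ is a probability distribution. Let $D_1,D_2,\ldots$ be i.i.d.\ with this law and independent of $W$. Define
\begin{gather}
\zeta=\ee_W-r+\sum_{l=1}^W\Big(\ee_{D_l+1}-\ee_{D_l}-\frac{p-r}\mu\Big),\qquad
H(u)=\zeta P_{\sigma(u)}+\frac{W-\mu}\mu\,g(u),\label{zeta}\\
\Sigma_{jk}=\int_0^1\E[H_j(u)H_k(u)]\,du .\nonumber
\end{gather}
We have $\Sigma_{kk}>0$ for all $k\ge m$, because $H_k(1)$ is not constant given $W$ and $u\mapsto\E H_k(u)^2$ is continuous.

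\begin{theorem}\label{limit}
Assume \eqref{H}.
\begin{itemize}
\item[\rm(a)] If $\E W^2<\infty$, then $\sqrt t\,(p(t)-p)$ converges in distribution in $\ell^1$ to a centered Gaussian vector with covariance $\Sigma$.
\item[\rm(b)] Suppose that $\E W^2=\infty$ and that $(L_t-t\mu_t)/a_t$ has a non-degenerate limit law, for constants $\mu_t$ and $a_t>0$. Let $\Xi$ be the stable L\'evy process (possibly a Brownian motion) with this law at time $1$. Then
\begin{equation}\label{stable}
\frac{t\mu_t}{a_t}\Big(p(t)-p^{2+\delta/\mu_t}\Big)\ \Longrightarrow\ \int_0^1g(u)\,d\Xi(u)\qquad\text{in }\ell^1,
\end{equation}
where the integral is taken coordinatewise.
\item[\rm(c)] If $(p_m(t)-c_t)/s_t$ has a non-degenerate limit law for some constants $c_t$ and $s_t>0$, then $W$ is as in {\rm(a)} or {\rm(b)}.
\end{itemize}
\end{theorem}

If the stable index exceeds one, we may take $\mu_t=\mu$, and the centering in \eqref{stable} is $p$. The last result concerns almost sure rates and makes no prior assumption on $W$.

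\begin{theorem}\label{as}
\begin{itemize}
\item[\rm(a)] Let $1<q<2$. Then $t^{1-1/q}\max_k|p_k(t)-p_k|\to0$ a.s.\ if and only if $\E W^q<\infty$.
\item[\rm(b)] If $\E W^2<\infty$, then a.s.
\[
\limsup_{t\to\infty}\sqrt{\frac t{2\log\log t}}\ \max_k|p_k(t)-p_k|=\max_k\sqrt{\Sigma_{kk}}\in(0,\infty).
\]
Conversely, if the left side is a.s.\ finite, then $\E W^2<\infty$.
\end{itemize}
\end{theorem}

We prove Theorem \ref{as} for the maximum norm only. We also do not study the shape of the degree sequence when \eqref{H} fails, which is the subject of a conjecture in \cite{DEHH}.

\subsection{Related work}

Convergence of the degree sequence was proved by Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST} for a fixed number of edges per vertex, and by Cooper and Frieze \cite{CF} for a bounded random number. For unbounded initial degrees, \eqref{old} is the best rate that we know of. Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR} identified the local limit. Makai, Polito and Sacerdote \cite{MPS} treated $\delta=0$ and $r_k=ck^{-\tau_{\rm W}}$ with infinite mean. They proved that $p_k(t)$ converges in probability when $\tau_{\rm W}=2$, and has no constant limit when $\tau_{\rm W}<2$. The short proof of the last assertion of Theorem \ref{main} uses their observation that one large arrival depletes the small degrees.

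Central limit theorems for finitely many degree counts are due to M\'ori \cite{Mori} and to Resnick and Samorodnitsky \cite{RS} for one edge per vertex, and to Baldassarri and Bet \cite{BB} for a fixed number of edges. The extension to random initial degrees is raised as a question in \cite{BB}, and Theorem \ref{limit} answers it for the PARID-model. For $W\equiv1$ our formula gives
\[
\Sigma_{11}=\frac{(1+\delta)(2+\delta)^2}{(3+2\delta)^2(4+3\delta)},
\]
in agreement with \cite{RS}. Gao and van der Vaart \cite{GV} proved asymptotic normality of estimators of $\delta$ when $\E W^2<\infty$, in the variant where degrees are updated after each edge. Sources of the methods are given in Section \ref{discussion}.

\section{Proof of Theorem \ref{main}}

After some preliminaries, we reduce the theorem to three propositions, which are proved in Sections \ref{sfixed}--\ref{siid}. The Appendix contains three general lemmas.

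\subsection{Notation and preliminary estimates}

The constants $c,C$ may depend on $\delta$, on the law of $W$, and on any coordinate that has been fixed. We write $\|z\|_{>K}=\sum_{k>K}|z_k|$ and $\|z\|_{\le K}=\sum_{k\le K}|z_k|$, and $\psi(t)=\sqrt{t\log\log t}$. Put
\[
S_s=2L_s+(s+1)\delta,\qquad h_s=\frac{W_s}{S_{s-1}},\qquad\lambda_s=\log(1+h_s),\qquad T_{i,j}=\sum_{s=i+1}^j\lambda_s .
\]
Since $\delta>-m$, we have $ck\le k+\delta\le Ck$ for $k\ge m$. Hence $cL_s\le S_s\le CL_s$, and $S_s$ is increasing.

Let $\Pi_s(j,\cdot)$ be the law of $j+{\rm Bin}(W_s,1\wedge\frac{j+\delta}{S_{s-1}})$, and let $\Pi_{i,j}=\Pi_{i+1}\cdots\Pi_j$. Given $\cW=\sigma(W_1,W_2,\ldots)$, each degree is a Markov chain with these kernels. Define $\xi'_s$ and $\xi_s$ by
\begin{equation}\label{rec}
N(s)=N(s-1)\Pi_s+\ee_{W_s}+\xi_s'=N(s-1)\Pi_s+r+\xi_s,\qquad s\ge2 .
\end{equation}
The $\xi_s$ are martingale differences, and the $\xi'_s$ are martingale differences even given $\cW$.

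We treat two settings at once.
\begin{itemize}
\item[(P)] Condition \eqref{H} holds, $\nu=L_t/t$ and $\eps=Q_t$. The symbols $O$ and $o$ are meant in probability.
\item[(A$_q$)] $\E W^q<\infty$, where $1<q\le2$, and $\nu=\mu$. We put $\eps=t^{1/q-1}$ if $q<2$ and $\eps=\psi(t)/t$ if $q=2$. The symbols $O$ and $o$ are meant almost surely.
\end{itemize}
In both settings $t^{-1/2}\le\eps=o(1)$ for large $t$. Let $\vt=2+\delta/\nu$. Then $\vt\to\theta$ and $\theta_*\le\vt\le2+|\delta|$, where $\theta_*=2+(\delta\wedge0)/m>1$. Fix $\kappa\in(1,\frac{17}{16}]$ with $\kappa<\theta_*$, and also $\kappa\le q$ in (A$_q$). Define
\[
b=\frac{\kappa-1}4,\qquad \omega_i=\eps\,(t/i)^{3/5},\qquad n=\lceil t\eps^{5/4}\rceil,\qquad B_a=\max_{i\le t}\frac1i\sum_{s\le i}W_s^a,\qquad y_i=\frac{L_i}{i\nu}-1 .
\]
Note that $\omega_n\le\eps^{1/4}$ and that $1/i\le\omega_i^2$ for $i\le t$. All $O$-terms are uniform in the time indices up to $t$.

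Let $\cS_t$ be generated by the multiset $\{W_1,\ldots,W_t\}$. Given $\cS_t$, these values appear in uniformly random order. For a uniform permutation $\pi$ and any array $c(i,j)$, Hoeffding's variance formula \cite{Hoe} gives
\begin{equation}\label{hoeff}
\Var\Big(\sum_{i\le t}c(i,\pi(i))\Big)\le\frac1{t-1}\sum_{i,j\le t}c(i,j)^2 .
\end{equation}
In particular, in (P), $\cS_t$-measurable coefficients $c_s$ satisfy
\begin{equation}\label{lin}
\E\Big[\Big(\frac1{L_t}\sum_{s\le t}c_s(W_s-\nu)\Big)^2\Big|\,\cS_t\Big]\le\frac{Q_t^2}{t-1}\sum_{s\le t}c_s^2 .
\end{equation}

\begin{lemma}\label{env}
In both settings,
\begin{itemize}
\item[\rm(a)] $|L_i-i\nu|+(\sum_{s\le i}W_s^2)^{1/2}=O(i\nu\omega_i)$ for $1\le i\le t$;
\item[\rm(b)] $B_{3/4}=O(1)$ and $B_\kappa=O(\eps\sqrt t)$;
\item[\rm(c)] $\sum_{i\le t}W_i^{1/2+b}(t/i)^{3/5+b}\big(t/(t+1-i)\big)^{1/2}=O(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
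Consider (P), and write $\overline W_a=t^{-1}\sum_{s\le t}W_s^a$. Given $\cS_t$, the averages $i^{-1}\sum_{s\le i}W_s^a$, $i\le t$, form a reverse martingale. The maximal inequality gives $B_a=O(\overline W_a)$. For $a=2$ this is the second half of (a). By \eqref{lin} and Doob's inequality,
\[
\E\big[\max_{j\le i\le t}y_i^2\mid\cS_t\big]\le8\eps^2t/j .
\]
Summing over dyadic $j$ yields $\E[\max_i(y_i/\omega_i)^2\mid\cS_t]\le C$, which completes (a).

Next, $\overline W_{3/4}=O(1)$. Since $\kappa\le\frac34\cdot\frac34+\frac14\cdot2$, H\"older's inequality gives $\overline W_\kappa=O(\overline W_2^{1/4})$. Thus $\overline W_1\overline W_\kappa=O(\overline W_2^{1/2})$, and (b) follows because $\eps\sqrt t=\overline W_2^{1/2}/\overline W_1$. The sum in (c) has expectation at most $Ct$.

In (A$_q$), part (a) follows from the Marcinkiewicz--Zygmund strong laws for $W$ and $W^2$ if $q<2$. If $q=2$, it follows from the law of the iterated logarithm and the strong law. Moreover $B_\kappa=O(1)$, which gives (b). In (c), use summation by parts for $i\le t/2$. For $i>t/2$, use H\"older's inequality with the exponent $\kappa/(\frac12+b)>2$, whose conjugate is less than $2$.
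\end{proof}

\begin{lemma}\label{clock}
In both settings, for $n\le i\le j\le t$,
\begin{gather}
\sum_{s=i+1}^th_s^2=O(\omega_i^2),\qquad\sum_{s=n+1}^tsh_s^2=O(t\eps^{7/4}),\label{hsq}\\
T_{i,j}=\frac1\vt\log\frac ji+\frac{y_j-y_i}\vt+\frac{\vt-2}{\vt^2}\sum_{s=i}^{j-1}\frac{y_s}s+O(\omega_i^2)=\frac1\vt\log\frac ji+O(\omega_i).\label{Texp}
\end{gather}
\end{lemma}

\begin{proof}
For $s\ge n$ we have $y_s=O(\omega_s)=o(1)$ and
\begin{equation}\label{Sexp}
S_s=\nu\vt s\,\big(1+2y_s/\vt+O(\omega_s^2)\big).
\end{equation}
By Lemma \ref{env}(a), the sum of $h_s^2$ over $j<s\le2j\wedge t$ is $O(\omega_j^2)$. Summing over dyadic blocks gives \eqref{hsq}, since $n\omega_n^2\le t\eps^{7/4}$. Further, $S_s/S_{s-1}=1+2h_s+\delta/S_{s-1}$ lies in $[1,1+Ch_s]$, so that
\[
\lambda_s=\frac12\log\frac{S_s}{S_{s-1}}-\frac{\delta}{2S_{s-1}}+O(h_s^2).
\]
Sum over $i<s\le j$, insert \eqref{Sexp}, and use $\delta/\nu=\vt-2$ to obtain \eqref{Texp}.
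\end{proof}

Each $x\mapsto P_x(j,k)$ has bounded variation on $[0,\infty)$. Hence, for vectors $z_s$ and a monotone sequence $x_s\ge0$, summation by parts gives
\begin{equation}\label{abel}
\Big|\Big(\sum_{s=i}^tz_sP_{x_s}\Big)_k\Big|\le C_k\max_{i\le l\le t}\Big\|\sum_{s=i}^lz_s\Big\|_{\le k}.
\end{equation}
Each $g_k^\vt$ is a constant plus a finite linear combination of positive powers of $u$. It is therefore absolutely continuous on $[0,1]$, and jointly continuous in $(\vt,u)$. For $k=m$ we have $p_m^\vt=\vt r_m/(\vt+m+\delta)$ and
\begin{equation}\label{gm}
g_m(u)=c_0-c_1u^{c_2},\qquad c_0=2p_m/\theta>0,\quad c_1-c_0=r_m-p_m>0,\quad c_2=(m+\delta)/\theta .
\end{equation}
Finally, \eqref{pdef} shows that $\vt\mapsto p^\vt$ is continuously differentiable in $\ell^1$. From $R^\vt=\vt(\vt-A)^{-1}$ we get $\partial_\theta p=(p-pR)/\theta$, so that
\begin{equation}\label{intg}
\int_0^1g(u)\,du=\Big(1-\frac2\theta\Big)(pR-p)=-(\theta-2)\,\partial_\theta p .
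\end{equation}

\subsection{Proof of Theorem \ref{main}}

The first proposition describes a fixed degree, and the second shows that large degrees contribute little. The third refines the first when the variance is finite.

\begin{prop}\label{fixed}
In both settings, in each coordinate,
\[
N(t)-tp^\vt=\frac1\nu\sum_{s\le t}(W_s-\nu)g^\vt(s/t)+Y(t)+O(t\eps^{5/4}),\qquad Y(t)=\sum_{s=n+1}^t\xi_sP_{T_{s,t}} .
\]
Moreover, $Y_k(t)=O(\sqrt t)$ in {\rm(P)} and $Y_k(t)=O(\psi(t))$ in {\rm(A$_q$)}.
\end{prop}

\begin{prop}\label{tail}
In {\rm(P)}, for every $\eta>0$,
\begin{equation}\label{tailP}
\lim_{K\to\infty}\limsup_{t\to\infty}\PP\big(\|N(t)-tp^\vt\|_{>K}>\eta t\eps\big)=0 .
\end{equation}
In {\rm(A$_q$)}, almost surely,
\begin{equation}\label{tailA}
\lim_{K\to\infty}\limsup_{t\to\infty}\frac1{t\eps}\sup_{k>K}|N_k(t)-tp_k|=0 .
\end{equation}
\end{prop}

\begin{prop}\label{iid}
Let $\E W^2<\infty$. The graph process can be constructed together with i.i.d.\ copies $(W_s,\zeta_s)$ of $(W,\zeta)$ such that, almost surely and in each coordinate,
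\[
N(t)-tp=\sum_{s\le t}\Big(\zeta_sP_{\sigma(s/t)}+\frac{W_s-\mu}\mu\,g(s/t)\Big)+o(\sqrt t).
\]
\end{prop}

For infinite variance, the lower bound comes from the following consequence of Proposition \ref{fixed}.

\begin{lemma}\label{anti}
Assume \eqref{H} and $\E W^2=\infty$. Then $\sqrt t\,Q_t\to\infty$ a.s. In setting {\rm(P)}, in each coordinate,
\begin{equation}\label{linP}
p(t)-p^{\hat\theta_t}=\frac1{L_t}\sum_{s\le t}(W_s-\nu)g(s/t)+o(Q_t),
\end{equation}
and $Q_t=O(|p_m(t)-c_t|)$ for any constants $c_t$.
\end{lemma}

\begin{proof}
For every $J$, the Cauchy--Schwarz inequality gives $L_t\le Jt+Q_tL_t\,\#\{s\le t:W_s>J\}^{1/2}$. Divide by $\sqrt t\,Q_tL_t=t\overline W_2^{1/2}$ and use $\overline W_2\to\infty$. This gives $\limsup(\sqrt t\,Q_t)^{-1}\le\PP(W>J)^{1/2}$, and proves the first claim. Now \eqref{linP} follows from Proposition \ref{fixed}, where \eqref{lin} allows us to replace $g^\vt$ by $g$.

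Put $\alpha_s=(W_s-\nu)/(Q_tL_t)$, so that $\sum_s\alpha_s^2=1-1/(tQ_t^2)\to1$. Let $X_1,\ldots,X_t$ be i.i.d.\ uniform on $[0,1]$ and independent of everything else, with order statistics $X_{(s)}$. By \eqref{linP}, by \eqref{lin} applied given the $X_s$, and by uniform continuity,
\[
\big(p_m(t)-p_m^{\hat\theta_t}\big)/Q_t=\sum_s\alpha_sg_m(X_{(s)})+o(1).
\]
Given $\cS_t$, the sum is distributed as a linear combination of the i.i.d.\ variables $g_m(X_s)$ whose coefficients are the $\alpha_s$ in a fixed order. These variables are bounded, and by \eqref{gm} they have no atoms.

Consider the conditional probability that the sum lies in a given interval of length $\eta$, on the event $\sum_s\alpha_s^2\ge\frac12$. If $\max_s|\alpha_s|\ge\sqrt\eta$, it is at most $\sup_x\PP(x\le g_m(X_1)\le x+\sqrt\eta)$. Otherwise it is at most $C\sqrt\eta$, by the Berry--Esseen theorem. Both bounds vanish as $\eta\downarrow0$. Since $(c_t-p_m^{\hat\theta_t})/Q_t$ is $\cS_t$-measurable, the last claim follows.
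\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{H} and work in (P). We have $\rho_t=o(1)$ because $Q_t=o(1)$ and $L_t/t\to\mu$. By Proposition \ref{fixed} and \eqref{lin}, each coordinate of $p(t)-p^{\hat\theta_t}$ is $O(Q_t)$. With \eqref{tailP} this gives
\begin{equation}\label{upper}
\|p(t)-p^{\hat\theta_t}\|_1=O(Q_t).
\end{equation}
As $\|p^{\hat\theta_t}-p\|_1\le C|\hat\theta_t-\theta|$, we conclude that $\|p(t)-p\|_1=O(\rho_t)$.

We next show that $\rho_t=O(|p_m(t)-p_m|)$. If $\E W^2<\infty$, then $\rho_t=O(t^{-1/2})$. By Proposition \ref{iid} and Lindeberg's theorem, $\sqrt t\,(p_m(t)-p_m)$ is asymptotically normal with variance $\Sigma_{mm}>0$, and the claim follows. If $\E W^2=\infty$, then Lemma \ref{anti} gives $Q_t=O(|p_m(t)-p_m|)$. Since $\vt\mapsto p_m^\vt$ has a positive derivative, \eqref{upper} also gives
\[
|\hat\theta_t-\theta|\le C|p_m^{\hat\theta_t}-p_m|\le C|p_m(t)-p_m|+O(Q_t).
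\]
This proves the first part of the theorem.

For the second part, suppose that $p_m(t)\to p_m$ in probability. The sequence $N_m(s)-s$ is non-increasing, so $\max_{t\le s\le2t}|N_m(s)-sp_m|/t\to0$ in probability, and hence in mean. Fix $\eta>0$, and let $s_*$ be the first $s>t$ with $h_s\ge\eta$. This time is $\cW$-measurable. In step $s_*$, a vertex of degree $m$ is missed with probability at most $\beta=e^{-(m+\delta)\eta}<1$. Therefore
\[
\E[N_m(s_*);\,s_*\le2t]\le1+\beta\,\E[N_m(s_*-1);\,s_*\le2t].
\]
Dividing by $t$ gives $(1-\beta)p_m\E[s_*/t;\,s_*\le2t]\to0$, so $\PP(s_*\le2t)\to0$. Thus $\max_{t<s\le2t}W_s/L_{2t}\to0$ in probability. By exchangeability the same holds for the maximum over $s\le t$, and $\E[W_{2t+1}/L_{2t+1}]\to0$. Hence $\max_{s\le t}W_s/L_t\to0$ in probability, which is \eqref{H}.
\end{proof}

\subsection{Proof of Proposition \ref{fixed}}\label{sfixed}

All kernels are upper triangular, so we may restrict them to the coordinates up to a fixed $k$. There, Lemma \ref{kernel}(c) gives $\Pi_s=P_{\lambda_s}+O(h_s^2)$. Iterating \eqref{rec} from time $n$ and using \eqref{hsq}, we get
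\begin{equation}\label{duh}
N(t)=\sum_{s=n+1}^trP_{T_{s,t}}+Y(t)+O\Big(n+\sum_{s=n+1}^tsh_s^2\Big)=t\int_{n/t}^1rP_{T_{\lfloor ut\rfloor,t}}\,du+Y(t)+O(t\eps^{5/4}).
\end{equation}
For $0<u\le1$ define
\[
y(u)=\frac1{ut\nu}\sum_{s\le ut}(W_s-\nu),\qquad\Delta(u)=\frac{y(1)-y(u)}\vt+\frac{\vt-2}{\vt^2}\int_u^1y(v)\frac{dv}v .
\]
By Lemma \ref{env}(a), both are $O(\eps u^{-3/5})$. For $u\ge n/t$, \eqref{Texp} gives $T_{\lfloor ut\rfloor,t}=\sigma_\vt(u)+\Delta(u)+O(\eps^2u^{-6/5})$. The first two derivatives of $x\mapsto(rP_x)_k$ are bounded. By Taylor's formula, the integral in \eqref{duh} therefore equals
\[
p^\vt+\int_0^1\Delta(u)\,rAP_{\sigma_\vt(u)}\,du+O\big(n/t+\eps(n/t)^{2/5}+\eps^2(n/t)^{-1/5}\big),
\]
and the error is $O(\eps^{5/4})$.

Now $\Delta$ is linear in the variables $W_s-\nu$:
\[
\Delta(u)=\frac1{t\nu}\sum_{s\le t}(W_s-\nu)\Delta_{s/t}(u),\qquad\Delta_x(u)=\frac{\one_{\{u<x\}}}{\vt x}-\frac2{\vt^2}\int_x^1\frac{\one_{\{u<v\}}}{v^2}\,dv .
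\]
The semigroup property gives $\int_0^vrAP_{\sigma_\vt(u)}\,du=v\,p^\vt AP_{\sigma_\vt(v)}$. Consequently,
\begin{align*}
\int_0^1\Delta_x(u)\,rAP_{\sigma_\vt(u)}\,du&=\frac1\vt\,p^\vt AP_{\sigma_\vt(x)}-\frac2{\vt^2}\int_x^1p^\vt AP_{\sigma_\vt(v)}\frac{dv}v\\
&=(p^\vt-r)P_{\sigma_\vt(x)}-\frac2\vt\big(p^\vt P_{\sigma_\vt(x)}-p^\vt\big)=g^\vt(x).
\end{align*}
This proves the expansion.

By \eqref{abel}, it remains to bound the maximum up to time $t$ of the martingale $\sum_s\xi_s$, where $\xi_s=\ee_{W_s}-r+\xi_s'$. By Lemma \ref{multi},
\[
\E[(\xi'_{s,k})^2]\le2\sum_{i<s}\PP\big(\one_{\{d_i(s)=k\}}\ne\one_{\{d_i(s-1)=k\}}\big).
\]
Each of these indicators changes at most twice over time. So the martingale has variance at most $Ct$ in each coordinate, and Doob's inequality gives the bound in (P).

In (A$_q$), condition on $\cW$ and reveal the edges of $v_s$ one at a time. Moving one endpoint changes two degrees. Hence
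\begin{equation}\label{edges}
\xi'_s\text{ is a sum of $W_s$ martingale differences, each of $\ell^2$-norm at most $4$.}
\end{equation}
Lemma \ref{max} and the Borel--Cantelli lemma along dyadic times give $\|\sum_{s\le t}\xi_s'\|_2=O(\psi(t))$. The law of the iterated logarithm handles $\sum_{s\le t}(\ee_{W_s}-r)$.\qed

\subsection{Proof of Proposition \ref{tail}}

Define
\[
\bar N(s)=\E[N(s)\mid\cW],\qquad\tilde N(s)=\sum_{i=n+1}^s\ee_{W_i}P_{T_{i,s}},\qquad\bar P_i=\int_{i-1}^iP_{\sigma_\vt(v/t)}\,dv .
\]
Since $\sum_{i\le t}\bar P_i=tR^\vt$, we can write
\begin{equation}\label{split}
N(t)-tp^\vt=U(t)+\big(\bar N(t)-\tilde N(t)\big)+\Big(\tilde N(t)-\sum_{i\le t}\ee_{W_i}\bar P_i\Big)+V(t),
\end{equation}
where $U(t)=N(t)-\bar N(t)$ and $V(t)=\sum_{i\le t}(\ee_{W_i}-r)\bar P_i$. We bound these terms in turn. By Lemma \ref{kernel}(a), \eqref{Texp} and summation by parts, for $0<a\le\kappa$ and $n\le s\le t$,
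\begin{equation}\label{mom}
\sum_kk^a\tilde N_k(s)=O\Big(\sum_{i\le s}W_i^a(s/i)^{\kappa/\theta_*}\Big)=O(sB_a).
\end{equation}

\paragraph{The second term.}
We claim that, in both settings,
\begin{equation}\label{second}
\|\bar N(t)-\tilde N(t)\|_1=o(t\eps).
\end{equation}
The difference $F=\bar N-\tilde N$ satisfies $\|F(n)\|_1=n+1$ and
\[
F(s)=F(s-1)\Pi_s+\tilde N(s-1)(\Pi_s-P_{\lambda_s}).
\]
Put $z=\sqrt t\wedge\eps^{-2}$. Upper triangular stochastic matrices contract $\|\cdot\|_{\le z}$. For $j\le z$ we have $j^2\le t^{1-\kappa/2}j^\kappa$ and $j\le\eps^{-1/2}j^{3/4}$. Lemma \ref{kernel}(c), \eqref{mom} and $S_{s-1}\ge cs$ now give
\begin{align*}
\|F(t)\|_{\le z}&\le n+1+C\sum_{s=n+1}^t\sum_{j\le z}\tilde N_j(s-1)\Big(\frac{j^2h_s}{S_{s-1}}+jh_s^2\Big)\\
&=O\Big(n+t^{1-\kappa/2}B_\kappa\sum_{s=n+1}^th_s+\eps^{-1/2}B_{3/4}\sum_{s=n+1}^tsh_s^2\Big).
\end{align*}
By Lemma \ref{clock}, $\sum_{s=n+1}^th_s=O(\log t)$. With Lemma \ref{env}(b) and \eqref{hsq}, the bound becomes $O(t\eps^{5/4}+t^{1-2b}\eps\log t)=o(t\eps)$. By \eqref{mom} and Markov's inequality,
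\[
\|\tilde N(t)\|_{>z}=O(t^{1-\kappa/2}B_\kappa+t\eps^{3/2}B_{3/4})=o(t\eps).
\]
The total masses of $\bar N(t)$ and $\tilde N(t)$ differ by $n+1$. Hence $\|\bar N(t)\|_{>z}\le\|\tilde N(t)\|_{>z}+\|F(t)\|_{\le z}+n+1$, and \eqref{second} follows.

\paragraph{The third term.}
Let $n<i\le t$ and $i-1<v<i$. By \eqref{Texp}, $T_{i,t}-\sigma_\vt(v/t)=O(\omega_i)$, and both $e^{T_{i,t}}$ and $e^{\sigma_\vt(v/t)}$ are $O(t/i)$. Also,
\[
\int_{i-1}^i\big(1+\sigma_\vt(v/t)^{-1/2}\big)\,dv\le C\Big(\frac t{t+1-i}\Big)^{1/2}.
\]
Lemma \ref{kernel}(b) and Lemma \ref{env}(c) therefore give, in both settings and uniformly in $K$,
\[
\Big\|\tilde N(t)-\sum_{i\le t}\ee_{W_i}\bar P_i\Big\|_{>K}\le n+K^{-b}\,O(t\eps).
\]
It remains to prove \eqref{tailP} and \eqref{tailA} with $U(t)$ and $V(t)$ in place of $N(t)-tp^\vt$.

\paragraph{The terms $U$ and $V$ in setting (P).}
We first show that
\begin{equation}\label{varN}
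\Var(N_k(t)\mid\cW)\le2\bar N_k(t).
\end{equation}
Work given $\cW$. The martingale $Z_i(s)=\PP(d_i(t)=k\mid G(s),\cW)$ is constant for $s\le i$, and afterwards it is a function of $d_i(s)$ alone. Given $G(s-1)$, the degree increments in step $s$ are multinomial. By Lemma \ref{multi}, each increment of $\sum_iZ_i$ thus has variance at most twice the sum of the variances of the increments of the $Z_i$. Summing over $s$ gives $\Var(N_k(t)\mid\cW)\le2\sum_i\Var(\one_{\{d_i(t)=k\}}\mid\cW)$, which implies \eqref{varN}.

We shall use two simple bounds, the first for non-negative $x_k$:
\begin{equation}\label{cs}
\sum_{k>K}\sqrt{x_k}\le CK^{-2b}\Big(\sum_kk^\kappa x_k\Big)^{1/2},\qquad\sqrt{tB_\kappa}=O(t\eps).
\end{equation}
By \eqref{varN}, $\E[|U_k(t)|\mid\cW]\le2\min(\bar N_k(t),\bar N_k(t)^{1/2})$. The map $x\mapsto\min(x,\sqrt x)$ is $1$-Lipschitz, so \eqref{mom}, \eqref{second} and \eqref{cs} give
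\[
\E[\|U(t)\|_{>K}\mid\cW]\le o(t\eps)+K^{-2b}O(t\eps).
\]
Conditional Markov's inequality yields \eqref{tailP} for $U$.

Let $\hat r=t^{-1}\sum_{s\le t}\ee_{W_s}$. The matrices $\bar P_i$ are $\cS_t$-measurable, so $\E[V(t)\mid\cS_t]=t(\hat r-r)R^\vt$. By \eqref{hoeff}, $\Var(V_k(t)\mid\cS_t)\le2t(\hat rR^\vt)_k$. Lemma \ref{kernel}(a) gives $\sum_kk^\kappa(\hat rR^\vt)_k\le CB_\kappa$. So, by \eqref{cs}, $V(t)-\E[V(t)\mid\cS_t]$ satisfies \eqref{tailP}.

For the conditional mean, use $\sum_{k>K}R^\vt(j,k)\le Cj/K$ to get
\[
\|(\hat r-r)R^\vt\|_{>K}\le\|\hat r-r\|_{>\sqrt K}+CK^{-1/2}\|\hat r-r\|_1 .
\]
Let $\beta_t=\E(W\wedge\sqrt t)^\kappa\ge1$. The empirical mean of the $(W_s\wedge\sqrt t)^\kappa$ has variance at most $t^{\kappa/2-1}\beta_t$. By Chebyshev's inequality, $\beta_t=O(B_\kappa)=O(\eps\sqrt t)$. Splitting the sum at $\sqrt t$, we find for all $J\ge0$ that
\[
\E\|\hat r-r\|_{>J}\le\sum_{J<k\le\sqrt t}\sqrt{r_k/t}+2\PP(W>\sqrt t)\le C(1+J)^{-2b}\sqrt{\beta_t/t}+2t^{-\kappa/2}\beta_t .
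\]
Here $\sqrt{\beta_t/t}=O(\eps)$ and $t^{-\kappa/2}\beta_t=o(\eps)$. Markov's inequality, with $J=\sqrt K$ and with $J=0$, completes the proof of \eqref{tailP}.

\paragraph{The terms $U$ and $V$ in setting (A$_q$).}
We have $U(1)=0$, $V(0)=0$ and
\[
U(t)=U(t-1)\Pi_t+\xi'_t,\qquad V(t)=V(t-1)P_{\sigma((t-1)/t)}+(\ee_{W_t}-r)\int_{t-1}^tP_{\sigma(v/t)}\,dv .
\]
The kernels contract $\ell^2$ by Lemma \ref{kernel}(d). So Lemma \ref{max} applies to $V$, and by \eqref{edges} it applies to $U$ given $\cW$.

Fix $\eta\in(0,1)$ and put $t_l=\lceil(1+\eta)^l\rceil$. Since $L_t\sim\mu t$, the Borel--Cantelli lemma shows that a.s., for large $l$,
\begin{equation}\label{blocks}
\max_{t\le t_l}\|U(t)\|_2\le C\psi(t_l),\qquad\max_{t_l\le t\le t_{l+2}}\|U(t)-U(t_l)\Pi_{t_l,t}\|_2\le C\sqrt\eta\,\psi(t_l),
\end{equation}
where $C$ does not depend on $\eta$. The same bounds hold for $V$, with $P_{\sigma(t_l/t)}$ in place of $\Pi_{t_l,t}$. For $q<2$ we have $\psi(t)=o(t\eps)$, and we are done.

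Let $q=2$ and $t_{l+1}\le t\le t_{l+2}$. Column sums of $\Pi_{t_l,t}$ are at most one, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{smooth}
|(U(t_l)\Pi_{t_l,t})_k|\le\|U(t_l)\|_2\max_{j\le t_l^{1/4}}\Pi_{t_l,t}(j,k)^{1/2}+\Big(\sum_{j>t_l^{1/4}}U_j(t_l)^2\Big)^{1/2}.
\end{equation}
By \eqref{varN}, the last sum has conditional mean at most $4L_{t_l}t_l^{-1/4}$. It is therefore $o(t_l)$ a.s. By \eqref{Texp}, $T_{t_l,t}$ eventually stays in a compact subset of $(0,\infty)$ that depends only on $\eta$. Telescoping and Lemma \ref{kernel}(a),(c) give
\[
\|\ee_j(\Pi_{t_l,t}-P_{T_{t_l,t}})\|_1\le Cj^2\sum_{s=t_l+1}^th_s^2=O(j^2/t_l).
\]
So, by Lemma \ref{kernel}(e), the maximum in \eqref{smooth} tends to zero uniformly in $k>K$, when first $l\to\infty$ and then $K\to\infty$. With \eqref{blocks} we obtain
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\ \sup_{k>K}|U_k(t)|/\psi(t)\le C\sqrt\eta .
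\]
For $V$ the same bound follows directly from Lemma \ref{kernel}(e) and
\[
|(V(t_l)P_x)_k|\le\|V(t_l)\|_2\sup_jP_x(j,k)^{1/2}.
\]
Letting $\eta\downarrow0$ proves \eqref{tailA}.\qed

\subsection{Proof of Proposition \ref{iid}}\label{siid}

We work in (A$_2$). Let $D_{s,l}$ be the degree in $G(s-1)$ of the endpoint of the $l$th edge of $v_s$. Its conditional law is $p_k^*(s-1)=(k+\delta)N_k(s-1)/S_{s-1}$. Generate $D_{s,l}$ by applying the quantile function of this law to a fresh uniform variable, and then pick a uniform vertex of that degree. Let $D^*_{s,l}$ be the quantile function of $p^*$ applied to the same variable. Define $\zeta_s$ by \eqref{zeta} from $W_s$ and the $D^*_{s,l}$. Then the pairs $(W_s,\zeta_s)$ are i.i.d.

Restrict all vectors and matrices to the coordinates up to a fixed $K$, and put $\varphi(k)=\ee_{k+1}-\ee_k$, which vanishes for $k>K$. Note that $\E\varphi(D^*_{s,l})=pA/(\theta\mu)=(p-r)/\mu$. We have
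\[
N(s)-N(s-1)=\ee_{W_s}+\sum_{l\le W_s}\varphi(D_{s,l})+I_s ,
\]
where $|I_s|$ is at most $C$ times the number of pairs of edges of $v_s$ with a common endpoint of degree at most $K$. Thus $\E|I_s|\le C/s$.

Proposition \ref{fixed}, summation by parts and the law of the iterated logarithm give $N_k(s)=sp_k+O(\psi(s))$. Hence $p_k^*(s)-p_k^*=O(s^{-1/3})$ for $k\le K$, and the conditional probability that $\varphi(D_{s,l})\ne\varphi(D^*_{s,l})$ is $O(s^{-1/3})$. It follows that $\xi_s-\zeta_s$ is the sum of a term with $L^1$-norm at most $C/s$ and a martingale difference with conditional variance $O(s^{-1/3})$. By martingale convergence and Kronecker's lemma, $\sum_{s=2}^t(\xi_s-\zeta_s)=o(t^{2/5})$. Since $\psi(n)=o(\sqrt t)$, \eqref{abel} gives
\[
Y(t)=\sum_{s=2}^t\zeta_sP_{T_{s,t}}+o(\sqrt t).
\]

It remains to replace the random clock. Let $Z(t)=\sum_{s=2}^t\zeta_sP_{\sigma(s/t)}$, so that $\E|Z(t)|^2\le Ct$. Telescoping gives
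\begin{equation}\label{tele}
\sum_{s=2}^t\zeta_sP_{T_{s,t}}-Z(t)=\sum_{s=2}^tZ(s-1)\big(P_{\lambda_s}-P_{\sigma((s-1)/s)}\big)P_{T_{s,t}} .
\end{equation}
With a deterministic constant in the error term,
\[
P_{\lambda_s}-P_{\sigma((s-1)/s)}=\frac{W_s-\mu}{S_{s-1}}A+O\Big(\frac{W_s^2+|S_{s-1}-\theta\mu s|}{s^2}\Big).
\]
After multiplication by $Z(s-1)$, the first term is a martingale difference with variance at most $C/s$. The second has $L^1$-norm at most $C/s$, by the independence of $W_s$ from the past and the Cauchy--Schwarz inequality. The partial sums of both are thus $o(t^{1/4})$. By \eqref{abel}, so is \eqref{tele}. As $t\eps^{5/4}=o(\sqrt t)$, Proposition \ref{fixed} completes the proof.\qed

\subsection{Discussion and related results}\label{discussion}

The proof in \cite{DEHH}, which follows \cite{BRST}, compares $N(t)$ with its expectation and controls the effect of the initial degrees by truncation. Here that effect is computed, because it is the leading term when the variance is infinite. The kernels $\Pi_s$ play the role of the operators $T'_s$ of \cite{DEHH}, and conditioning on $\cW$ is also taken from there. Birth processes are a standard tool for preferential attachment; see \cite{AGS,RTV}. Replacing ranks by uniform variables in Lemma \ref{anti} is a device of H\'ajek \cite{Haj}. Lemma \ref{max} is a version of an inequality of Pinelis \cite{Pin}.

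\section{Proof of Theorem \ref{limit} and Corollary \ref{gamma}}

In this section $O$ and $o$ are meant in probability. Convergence in distribution in $\ell^1$ follows from convergence of the finite-dimensional distributions together with a tail estimate of the form \eqref{tailP}.

\begin{proof}[Proof of Theorem \ref{limit}(a)]
Proposition \ref{iid} and Lindeberg's theorem give the finite-dimensional distributions. Both $Q_t$ and $\hat\theta_t-\theta$ are $O(t^{-1/2})$, and $p^{\hat\theta_t}-p=(\hat\theta_t-\theta)(\partial_\theta p+o(1))$ in $\ell^1$. The tail estimate therefore follows from \eqref{tailP}.
\end{proof}

\begin{lemma}\label{subseq}
Assume \eqref{H} and $\E W^2=\infty$. Let $a_t,\mu_t>0$ satisfy $a_t=o(t\mu_t)$ and $\sum_{s\le t}W_s^2=O(a_t^2)$. Suppose that $(L_t-t\mu_t)/a_t$ converges in distribution along a subsequence. Then the limit is $\Xi(1)$ for a L\'evy process $\Xi$ without negative jumps, and \eqref{stable} holds along the subsequence.
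\end{lemma}

\begin{proof}
The limit is infinitely divisible. Its L\'evy measure is the vague limit of $t\PP((W-\mu_t)/a_t\in\cdot)$; see \cite[Chapter XVII]{Fel}. Both $z_t=1-t\mu_t/L_t$ and $Q_t$ are $O(a_t/(t\mu_t))$. Since $Q_t\ge t^{-1/2}$, we have $\mu_t/a_t\to0$, so the L\'evy measure lives on $(0,\infty)$.

Put $\theta_t=2+\delta/\mu_t$. Then $\theta_t\to\theta$ and $\hat\theta_t-\theta_t=-(\theta_t-2)z_t$. By \eqref{intg},
\[
p^{\hat\theta_t}-p^{\theta_t}=z_t\int_0^1g(u)\,du+o(z_t)\qquad\text{in }\ell^1 .
\]
With \eqref{tailP} this gives the tail estimate. Adding it to \eqref{linP} gives, in each coordinate,
\[
p(t)-p^{\theta_t}=\frac1{L_t}\sum_{s\le t}(W_s-\mu_t)g(s/t)+o\Big(\frac{a_t}{t\mu_t}\Big).
\]
Finally, $t\log\E e^{i\lambda(W-\mu_t)/a_t}$ converges to the exponent of $\Xi$, locally uniformly in $\lambda$. Hence $a_t^{-1}\sum_s(W_s-\mu_t)f(s/t)\Rightarrow\int_0^1f\,d\Xi$ for every continuous $f$. Apply this to finite linear combinations of the $g_k$.
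\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(b)]
By the classical description of domains of attraction \cite[XVII.5]{Fel}, $a_t^{-2}\sum_{s\le t}W_s^2$ converges in distribution to a strictly positive limit. As $Q_t=o(1)$, we get $a_t=o(L_t)$, and hence $a_t=o(t\mu_t)$. Now Lemma \ref{subseq} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(c)]
We may assume that $\E W^2=\infty$. Let $Z$ be the limit. Since $p_m(t)\to p_m$ and $Z$ is non-degenerate, $s_t\to0$. By Lemma \ref{anti}, $Q_t=O(s_t)$.

Let $t\mu_t$ be a median of $L_t$, so that $L_t/(t\mu_t)\to1$ by \eqref{H}, and put $a_t=s_tt\mu_t$. Then $\sum_{s\le t}W_s^2=O(a_t^2)$. If $(W_s')$ is an independent copy of $(W_s)$, then conditioning on the $|W_s-W_s'|$ shows that $\sum_{s\le t}(W_s-W_s')=O(a_t)$. By the weak symmetrization inequality, $(L_t-t\mu_t)/a_t$ is tight.

Let $\Xi(1)$ be a subsequential limit, with Gaussian variance $v$ and L\'evy measure $\Lambda$. By Lemma \ref{subseq}, $\int g_m\,d\Xi$ is a translate of $Z$ in law. Its Gaussian variance is $v\int g_m^2$. By \eqref{gm}, its L\'evy measure gives the interval $(x,\infty)$, $x>0$, the mass
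\begin{equation}\label{levy}
\int{\rm Leb}\{u:g_m(u)w>x\}\,\Lambda(dw)=\Big(\frac x{c_1}\Big)^{1/c_2}\int\Big(\frac{c_0}x-\frac1w\Big)_+^{1/c_2}\Lambda(dw).
\end{equation}
Thus $Z$ determines $v$ and the function $y\mapsto\int(y-1/w)_+^{1/c_2}\Lambda(dw)$. The Laplace transform of this function at $\lambda>0$ is a positive constant times $\lambda^{-1-1/c_2}\int e^{-\lambda/w}\Lambda(dw)<\infty$. So $Z$ determines $\Lambda$ too.

All subsequential limits are therefore translates of one law, which is non-degenerate because $Z$ is. After a change of centering, $(L_t-t\mu_t)/a_t$ converges in distribution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gamma}]
Suppose that $q=1/(1-\gamma)\in(1,2)$ and $\PP(W>x)=o(x^{-q})$. Truncation at $t^{1/q}$ gives $L_t-\mu t=o(t^{1/q})$ and $\sum_{s\le t}W_s^2=o(t^{2/q})$. So $\rho_t=o(t^{-\gamma})$, and Theorem \ref{main} gives \eqref{old}, also with the sum.

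Conversely, assume \eqref{old}. By Theorem \ref{main}, \eqref{H} holds and $Q_t=O(t^{-\gamma})$. If $\E W^2<\infty$, then Theorem \ref{limit}(a) forces $\gamma<\frac12$, and the tail condition holds automatically.

Let $\E W^2=\infty$. Then $\gamma<\frac12$ by Lemma \ref{anti}. All moments of order below one are finite, so $L_t=O(t^{1+\gamma/2})$. Hence $\max_{s\le t}W_s\le Q_tL_t=O(t^{1-\gamma/2})$, which implies $\mu<\infty$. With $a_t=t^{1-\gamma}$ we now have $\sum_{s\le t}W_s^2=O(a_t^2)$. As in the previous proof, $(L_t-t\mu_t)/a_t$ is tight when $t\mu_t$ is a median of $L_t$.

For any subsequential limit $\Xi(1)$, Lemma \ref{subseq} and \eqref{old} show that $\int g_m\,d\Xi$ has bounded support. An infinitely divisible law with bounded support is degenerate, so $\Lambda=0$ by \eqref{levy}. Hence $t\PP(W>t^{1-\gamma})\to0$, which is the tail condition.
\end{proof}

\section{Proof of Theorem \ref{as}}

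In this section $O$ and $o$ are meant almost surely. We use the following consequence of Strassen's functional law of the iterated logarithm \cite{Str,Phi}. Let $X_s$ be i.i.d.\ centered vectors in $\mathbb R^d$ with finite second moment, and let $f:[0,1]\to\mathbb R^d$ be absolutely continuous. Then
\begin{equation}\label{strassen}
\limsup_{t\to\infty}\frac{|\sum_{s\le t}\langle X_s,f(s/t)\rangle|}{\sqrt2\,\psi(t)}=\Big(\int_0^1\E\langle X_1,f(u)\rangle^2\,du\Big)^{1/2}\qquad\text{a.s.}
\end{equation}
Indeed, by summation by parts the sum is a continuous linear functional of the partial sum path.

\paragraph{Sufficiency.}
Let $\E W^q<\infty$ with $q<2$. Then $L_t-\mu t=o(t^{1/q})$. Proposition \ref{fixed} and summation by parts give $N_k(t)-tp_k=o(t^{1/q})$ for each $k$, and \eqref{tailA} makes this uniform in $k$.

If $\E W^2<\infty$, then Proposition \ref{iid} and \eqref{strassen} give
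\[
\limsup_{t\to\infty}\frac{|N_k(t)-tp_k|}{\sqrt2\,\psi(t)}=\sqrt{\Sigma_{kk}}\qquad\text{for each }k.
\]
By \eqref{tailA}, $\Sigma_{kk}\to0$, and the maximum over $k$ may be interchanged with the upper limit.

\paragraph{Necessity.}
Assume the rate in (a), or the finiteness of the upper limit in (b). In the latter case put $q=2$. By Corollary \ref{gamma}, $\E W^{q'}<\infty$ for all $q'<q$. Apply Proposition \ref{fixed} in (A$_{q'}$), with $q'$ so close to $q$ that $t\eps^{5/4}=o(t^{1/q})$. It shows that
\[
\Gamma(t)=\sum_{s\le t}(W_s-\mu)g_m(s/t)
\]
is $o(t^{1/q})$ in case (a) and $O(\psi(t))$ in case (b).

In case (a), \eqref{gm} gives $|g_m(s/t)-g_m(s/(t-1))|\le C/t$ for $s<t$. Hence
\[
\Gamma(t)-\Gamma(t-1)=g_m(1)(W_t-\mu)+O(1),
\]
where $g_m(1)\ne0$. So $W_t=o(t^{1/q})$, and the Borel--Cantelli lemma gives $\E W^q<\infty$.

In case (b), let $X_s=W_s-W_s'$ with an independent copy $(W'_s)$. By the zero-one law, $\limsup_t|\sum_{s\le t}X_sg_m(s/t)|/\psi(t)$ is a finite constant $c$. By symmetry, the constant does not change when we reverse the sign of every $X_s$ with $|X_s|>J$. Averaging the two sums, we see that the upper limit is at most $c$ for the variables $X_s\one_{\{|X_s|\le J\}}$. By \eqref{strassen},
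\[
2\,\E[X_1^2;\,|X_1|\le J]\int_0^1g_m(u)^2\,du\le c^2\qquad\text{for all }J.
\]
Hence $\E W^2<\infty$.\qed

\section{Appendix}

\begin{lemma}\label{kernel}
Let $j\ge m$, $x,x'>0$ and $0<b\le1$.
\begin{itemize}
\item[\rm(a)] $\sum_kk^aP_x(j,k)\le Cj^ae^{ax}$ for $0<a\le2$.
\item[\rm(b)] $\|\ee_j(P_x-P_{x'})\|_{>K}\le CK^{-b}j^{1/2+b}e^{b(x\vee x')}(1+x'^{-1/2})\,|x-x'|$.
\item[\rm(c)] $\|\ee_j(\Pi_s-P_{\lambda_s})\|_1\le C(j^2h_s/S_{s-1}+jh_s^2)\le Cj^2h_s^2$.
\item[\rm(d)] The column sums of $P_x$ and $\Pi_s$ are at most one, and these matrices contract $\ell^2$.
\item[\rm(e)] $\sup_jP_x(j,k)\to0$ as $k\to\infty$, uniformly for $x$ in compact subsets of $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ have law $P_x(j,\cdot)$. Then $Y-j$ is negative binomial, with $\E Y+\delta=(j+\delta)e^x$ and $\Var Y=(j+\delta)e^x(e^x-1)$. This gives (a).

By \eqref{yule}, $\partial_xP_x(j,k)=P_x(j,k)(k-\E Y)/(e^x-1)$. The Cauchy--Schwarz inequality and (a) give
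\[
\|\partial_xP_x(j,\cdot)\|_{>K}\le\PP(Y>K)^{1/2}\Big(\frac{j+\delta}{1-e^{-x}}\Big)^{1/2}\le C\Big(\frac{je^x}K\Big)^bj^{1/2}(1+x^{-1/2}).
\]
Integrate, and use $|\sqrt x-\sqrt{x'}|\le|x-x'|/\sqrt{x'}$, to get (b).

The variable $Y-j$ is compound Poisson. Jumps of size $l$ have intensity $(j+\delta)(1-e^{-x})^l/l$, and the total intensity is $(j+\delta)x$. For $x=\lambda_s$, its total variation distance from the Poisson law with mean $(j+\delta)h_s$ is therefore at most
\[
(j+\delta)\Big(h_s+\lambda_s-\frac{2h_s}{1+h_s}\Big)\le2(j+\delta)h_s^2 .
\]
By Le Cam's inequality, the binomial increment under $\Pi_s$ is within $W_s(j+\delta)^2/S_{s-1}^2$ of the same Poisson law. This bound is trivial if $j+\delta>S_{s-1}$. Part (c) follows.

For each of the two kernels, the increments from all starting points $j$ can be coupled so as to be non-decreasing in $j$. The final state is then an injective function of $j$, so the column sums are at most one. Schur's test completes (d).

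For (e), Markov's inequality gives $P_x(j,k)\le CJ/k$ when $j\le J$. When $j>J$, the number of jumps of size one is Poisson with mean at least $cJ$, and is independent of the other jumps. So $P_x(j,k)\le CJ^{-1/2}$.
\end{proof}

\begin{lemma}\label{multi}
If $(X_i)$ is a multinomial vector, then $\Var(\sum_if_i(X_i))\le2\sum_i\Var(f_i(X_i))$ for all real functions $f_i$.
\end{lemma}

\begin{proof}
We may assume that the cell probabilities $\pi_i$ lie in $(0,1)$. Let $\chi_{i,l}$ be the standardized indicator that trial $l$ falls in cell $i$, and let $M$ be the covariance matrix of $(\chi_{i,1})_i$. If $I$ is the outcome of one trial, then for any $(c_i)$,
\[
\Var(c_I)=\frac12\sum_{i\ne j}\pi_i\pi_j(c_i-c_j)^2\le2\sum_i\pi_i(1-\pi_i)c_i^2 .
\]
So $2\,{\rm Id}-M$ is positive semidefinite. By the Schur product theorem, so is $(2\,{\rm Id}-M)\circ M^{\circ(l-1)}=2\,{\rm Id}-M^{\circ l}$ for every $l\ge1$, where $\circ$ is the entrywise product.

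Expand $f_i(X_i)=\sum_Ec_{i,E}\prod_{l\in E}\chi_{i,l}$, where $E$ runs over sets of trials. Products belonging to different sets $E$ are orthogonal. Hence
\[
\Var\Big(\sum_if_i(X_i)\Big)=\sum_{E\ne\varnothing}\sum_{i,j}c_{i,E}\,c_{j,E}\,M_{ij}^{|E|}\le2\sum_i\sum_{E\ne\varnothing}c_{i,E}^2=2\sum_i\Var(f_i(X_i)).\qedhere
\]
\end{proof}

\begin{lemma}\label{max}
Let $Z_0=0$ and $Z_j=Z_{j-1}C_j+I_j$ in $\ell^2$. Assume that the $C_j$ are deterministic contractions and that the $I_j$ are martingale differences with $\|I_j\|_2\le4$. Then
\[
\PP\Big(\max_{j\le J}\|Z_j\|_2\ge x\Big)\le2e^{-x^2/(32J)} .
\]
\end{lemma}

\begin{proof}
The function $y\mapsto\cosh(\lambda\sqrt y)$ is convex and increasing. If $I$ is centered with $\|I\|_2\le4$, then $\|z+I\|_2^2\le\|z\|_2^2+16+2\langle z,I\rangle$, where $\langle z,I\rangle$ is centered and bounded by $4\|z\|_2$. Comparison with the two extreme values gives
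\[
\E\cosh(\lambda\|z+I\|_2)\le\cosh(\lambda\|z\|_2)\cosh(4\lambda).
\]
Hence $e^{-8\lambda^2j}\cosh(\lambda\|Z_j\|_2)$ is a supermartingale. Apply the maximal inequality with $\lambda=x/(16J)$.
\end{proof}

\end{document}
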